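\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\F{{\rm F}}
\def\U{\mathcal{U}}
\def\vN{\mathcal{N}}
\def\bN{\mathbf{N}}
\def\bH{\mathbf{H}}
\def\Sph{\mathbb{S}}
\def\Disc{\mathbb{D}}
\def\Cone{{\rm Cone}_\omega}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercly}[letterthm]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Asymptotic cones of residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson, Howie, Miller and Short characterized the finitely presented residually free
groups by their projections to pairs of limit groups. We strengthen both directions of
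this characterization, and of its extension to type $\F_k$. Let $S$ be a finitely
generated residually free group, with the metric induced from its enveloping product of
limit groups, and let $k\ge2$. If a single asymptotic cone of $S$ is rationally
$(k-1)$-acyclic, then $S$ is of type $\F_k$. If $S$ is of type $\F_k$, then every
asymptotic cone is $(k-1)$-connected, with linear control on fillings.

The first implication also holds for the word metric. We prove the second for the word
metric when $S$ contains no direct product of $2k$ non-abelian free groups. Both follow
from theorems about subdirect products of much more general groups.
\end{abstract}

\maketitle

\section{Introduction}

Every finitely generated residually free group $S$ embeds in a direct product of finitely
many limit groups \cite{BMR}. We call an embedding
$$S\hookrightarrow E=\G_0\times\G_1\times\dots\times\G_n$$
\emph{standard} if $S$ projects onto each factor, $\G_0$ is free abelian, and
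$\G_1,\dots,\G_n$ are non-abelian limit groups that meet $S$ non-trivially. The neat
embeddings of \cite{BHMS}, which always exist, are standard. So is the embedding of a
finitely presented $S$ in its existential envelope. By commutative transitivity, $n$ is
the largest number of non-abelian free groups whose direct product embeds in $S$.

For $I\subset\{1,\dots,n\}$ we write $p_I$ for the projection to the product of the
factors indexed by $I$. We say that $S$ \emph{virtually surjects onto $k$-tuples} if
$p_I(S)$ has finite index whenever $|I|\le k$.

Bridson, Howie, Miller and Short \cite[Theorem B]{BHMS} proved that $S$ is finitely
presented if and only if it virtually surjects onto pairs. The analogue in higher
dimensions is now known too. Kochloukova \cite{Koc}, building on \cite{BHMS1}, showed
that type $\F_k$ forces virtual surjection onto $k$-tuples. The converse is a case of the
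Virtual Surjections Conjecture \cite{Kuc1}, recently proved by Cohen and Shusterman
\cite{CS}; see also \cite{Kuc2}.

Our purpose is to show that these conditions are governed by the topology of asymptotic
cones. Throughout, $\omega$ stands for a non-principal ultrafilter on $\N$ together with
a sequence $r_\nu\to\infty$. If $d$ is a left-invariant metric on a group $G$, then
$\Cone(G,d)$ is the ultralimit of the spaces $(G,d/r_\nu)$, based at $1$. It is a
complete metric space. When no metric is mentioned, a word metric is understood.

For general groups the link with finiteness properties is loose. If \emph{all} the cones
of a finitely generated group are $(k-1)$-connected then the group is of type $\F_k$, by
work of Gromov \cite{Gro} and Riley \cite{Ril}. One cone is not enough: there are
infinitely presented groups with a cone that is an $\mathbb R$-tree \cite{TV}. The
converse fails too, already for the solvable Baumslag--Solitar groups of exponential
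growth.

We call a metric space $Y$ \emph{linearly $m$-connected} if it is non-empty and there is
a constant $C$ such that, for $0\le j\le m$, every continuous map $\Sph^j\to Y$ whose image
has diameter $\rho$ extends to a continuous map $\Disc^{j+1}\to Y$ whose image has
diameter at most $C\rho$. For $m=-1$ this says only that $Y$ is non-empty.

\begin{letterthm}\label{t:main}
Let $S\hookrightarrow E$ be a standard embedding of a finitely generated residually free
group, let $d_E$ be the restriction to $S$ of a word metric on $E$, and let $k\ge 2$.
The following are equivalent:
\begin{enumerate}
\item $S$ is of type $\F_k$;
\item $S$ virtually surjects onto $k$-tuples;
\item for some $\omega$, we have $\widetilde H_j(\Cone(S,d_E);\Q)=0$ for all $j<k$;
\item for every $\omega$, the space $\Cone(S,d_E)$ is linearly $(k-1)$-connected.
\end{enumerate}
\end{letterthm}

Homology here is singular homology. The equivalence of (1) and (2) is the body of work
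described above. What is new is that the single-cone condition (3) suffices, and that the
much stronger conclusion (4) follows. For the word metric we prove the following.

\begin{letterthm}\label{t:word}
Let $S$ be a finitely generated residually free group and let $k\ge2$.
\begin{enumerate}
\item If some asymptotic cone of $S$ has trivial reduced rational homology in all degrees
less than $k$, then $S$ is of type $\F_k$. In particular, if $S$ has one simply connected
asymptotic cone, then it is finitely presented.
\item If $S$ is of type $\F_k$ and contains no direct product of $2k$ non-abelian free
groups, then all its asymptotic cones are linearly $(k-1)$-connected.
\end{enumerate}
\end{letterthm}

We have not been able to remove the restriction on the number of factors from (2).
Section \ref{ss:open} explains what is missing. The restriction is satisfied by the
classical examples.

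\begin{lettercly}\label{c:SB}
Let $n\ge3$, and let $S$ be the kernel of a homomorphism from a product of $n$ non-abelian
limit groups to an infinite abelian group that is surjective on each factor. Then every
asymptotic cone of $S$ is $(n-2)$-connected and has non-zero rational homology in degree
$n-1$.
\end{lettercly}

For the Stallings--Bieri groups, simple connectivity of the cones was known: their Dehn
functions are quadratic \cite{DERY,CF}, so a theorem of Papasoglu \cite{Pap} applies.
That route is closed in general, since Corollary \ref{c:SB} covers a group whose Dehn
function is at least cubic \cite{Dis}.

Neither half of Theorem \ref{t:main} needs much about limit groups. The implication
$(2)\Rightarrow(4)$ is a case of the following asymptotic counterpart of
\cite[Theorem E]{BHMS} and \cite[Theorem 1.3]{CS}.

\begin{letterthm}\label{t:VS}
Let $G_1,\dots,G_n$ be finitely generated groups, let $N_0$ be a finitely generated
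nilpotent group, and let $k\ge2$. Let $S<N_0\times G_1\times\dots\times G_n$ virtually
surject onto $k$-tuples of the $G_i$, and let $d$ be the metric induced on $S$. If each
$\Cone(G_i)$ is linearly $(k-1)$-connected, then so is $\Cone(S,d)$.
\end{letterthm}

The engine of the proof is a metric analogue of the 1-2-3 Theorem \cite{BBMS,BHMS} and of
the $n$-$(n+1)$-$(n+2)$ Theorem \cite{CS}. The terminology is explained in Section
\ref{s:fibre}.

\begin{letterthm}\label{t:fibre}
Let $m\ge0$, let $Q$ be a graded group, and let $f:A\to Q$ and $g:B\to Q$ be Lipschitz
quotient maps. Suppose that $A$ and $B$ are complete and linearly $m$-connected, and that
the fibres of $g$ are linearly $(m-1)$-connected with a common constant. Then
$$A\times_QB=\{(a,b)\mid f(a)=g(b)\}$$
is linearly $m$-connected, with a constant that depends only on $m$, $Q$ and the
constants in the hypotheses.
\end{letterthm}

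The implication $(3)\Rightarrow(2)$ uses only the positivity of the first $\ell^2$-Betti
number.

\begin{letterthm}\label{t:conv}
Let $G_1,\dots,G_n$ be finitely generated groups with $b_1^{(2)}(G_i)>0$, and let $G_0$
be any group. Let $S<G_0\times G_1\times\dots\times G_n$ be finitely generated. Suppose,
for $i\ge1$, that $S$ projects onto $G_i$ and that $S\cap G_i$ has an element of infinite
order. Let $d$ be a left-invariant metric on $S$ for which these projections are
Lipschitz. If, for some $\omega$, we have $\widetilde H_j(\Cone(S,d);\Q)=0$ for all
$j<k$, then $S$ virtually surjects onto $k$-tuples.
\end{letterthm}

We prove Theorem \ref{t:fibre} in Section \ref{s:fibre} and deduce Theorem \ref{t:VS}
in Section \ref{s:sdp}. Section \ref{s:tori}, which is independent of these, contains the
proof of Theorem \ref{t:conv}. The results on residually free groups are assembled in
Section \ref{s:char}.

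\section{Fibre products of metric spaces}\label{s:fibre}

Products carry the maximum metric, and the diameter of a map means that of its image. The
letter $C$ denotes a constant, possibly different at each occurrence, that depends only
on $m$, $Q$ and the constants in the hypotheses.

A map $g:B\to Q$ is a \emph{Lipschitz quotient map} if there is a constant $C$ such that
$g$ is $C$-Lipschitz and, for all $b\in B$ and $q\in Q$, some $b'\in g^{-1}(q)$ satisfies
$d(b,b')\le C\,d(g(b),q)$.

A \emph{graded group} is a simply connected nilpotent Lie group whose Lie algebra is
graded by the positive integers. For $t\ge0$ the dilation $\delta_t$ is the endomorphism
that multiplies the part of degree $j$ by $t^j$. We use a left-invariant metric with
$d(\delta_tx,\delta_ty)=t\,d(x,y)$. Such metrics exist \cite{HS}, and for each of them
$d(1,x)$ is comparable to $\max_j\|x_j\|^{1/j}$, where the $x_j$ are the homogeneous
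components of $\log x$. We need three elementary facts.
\begin{enumerate}
\item[(G1)] A graded epimorphism is a Lipschitz quotient map. Indeed, the map of Lie
algebras has a graded linear section.
\item[(G2)] A left coset of a graded subgroup is linearly $m$-connected, with constant
$2$, for all $m$. Translate a given sphere so that it passes through $1$, and apply
$\delta_t$ for $0\le t\le1$.
\item[(G3)] For each $\e>0$ there are $1=t_0>\dots>t_\ell=0$ such that
$d(\delta_{t_i}x,\delta_{t_{i+1}}x)\le\e\,d(1,x)$ for all $x$ and $i$. By homogeneity we
may take $d(1,x)=1$, and then this is uniform continuity on a compact set.
\end{enumerate}

\subsection{Almost continuous maps}

Let $K$ be a finite simplicial complex and let $\eta>0$. A map from $K$ to a metric space
is \emph{$\eta$-continuous} if each point has a neighbourhood whose image has diameter at
most $\eta$. After a sufficiently fine subdivision, such a map has diameter at most
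$\eta$ on each simplex. A map within $\eta'$ of an $\eta$-continuous map is
$(\eta+2\eta')$-continuous. A map that is $\eta$-continuous on each of finitely many
closed sets covering $K$ is $2\eta$-continuous. We use these remarks without comment.

\begin{lemma}\label{l:smooth}
Let $Y$ be linearly $(m-1)$-connected and let $\dim K\le m$. If $h:K\to Y$ is
$\eta$-continuous, and its restriction to a subcomplex $K_0$ is continuous, then there is
a continuous map within $C\eta$ of $h$ that agrees with $h$ on $K_0$.
\end{lemma}

\begin{proof}
Subdivide so that $h$ has diameter at most $\eta$ on each simplex. Keep the values of $h$
on $K_0$ and on the vertices, and extend over the other simplices in order of dimension,
using linear connectivity. By induction the new map has diameter at most $C\eta$ on each
simplex.
\end{proof}

The next criterion is a form of the subdivision argument of \cite{Gro,Pap,Ril}.

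\begin{lemma}\label{l:crit}
Let $Y$ be complete and non-empty. Suppose that for each $\e>0$ there is $C_\e$ such
that, for $0\le j\le m$ and $\rho>0$, every continuous map $\Sph^j\to Y$ of diameter at
most $\rho$ has an $\e\rho$-continuous extension $\Disc^{j+1}\to Y$ of diameter at most
$C_\e\rho$. Then $Y$ is linearly $m$-connected, with a constant that depends only on $m$
and the numbers $C_\e$.
\end{lemma}

\begin{proof}
By induction $Y$ is linearly $(m-1)$-connected. Given $\sigma:\Sph^m\to Y$ of diameter at
most $\rho$, take an extension as in the statement. Triangulate $\Disc^{m+1}$ so that
the extension has diameter at most $\e\rho$ on each simplex, and apply Lemma
\ref{l:smooth} to the $m$-skeleton, relative to $\Sph^m$. For a suitable fixed $\e$, this
gives a continuous extension of $\sigma$ to the $m$-skeleton that has diameter at most
$C\rho$, and diameter at most $\rho/2$ on the boundary of each $(m+1)$-simplex.

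Repeat the construction inside each of these simplices, and so on. After $i$ steps the
disc is covered by finitely many closed cells, and the map has diameter at most
$2^{-i}\rho$ on the boundary of each. All values assigned later within such a cell lie
within $C2^{-i}\rho$ of its boundary values. A point that never receives a value lies in
a nested sequence of cells, and by completeness we may assign to it the limit of their
boundary values. For every $i\ge0$ the resulting map has diameter at most $C2^{-i}\rho$
on each cell of the $i$-th step. So it is continuous and has diameter at most $C\rho$.
\end{proof}

We also need a quantitative version of the approximation step in Michael's selection
theorem \cite{Mic}. A \emph{lift} of $q:K\to Q$ is any map $h:K\to B$ with $g\circ h=q$.

\begin{lemma}\label{l:lift}
Let $g:B\to Q$ be as in Theorem \ref{t:fibre}, let $\dim K\le m$, and let $q:K\to Q$ be
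continuous. Let $h$ be a $\lambda$-continuous lift of $q$ whose restriction to a
subcomplex $K_0$ is continuous. Then for every $\eta>0$ there is an $\eta$-continuous
lift $h'$ of $q$ that lies within $C\lambda$ of $h$ and agrees with $h$ on $K_0$. The
constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Fix $\eta_0\in(0,\lambda)$. Subdivide so that on each simplex $h$ has diameter at most
$\lambda$ and $q$ has diameter at most $\eta_0$. Put $h'=h$ on $K_0$ and on the vertices.
We define $h'$ on the other simplices in order of dimension, so that it is a
$C\eta_0$-continuous lift within $C\lambda$ of $h$.

Suppose that this has been done on $\partial\tau$, and let $Y$ be the fibre of $g$ over
a point of $q(\tau)$. Move each value of $h'|_{\partial\tau}$ into $Y$, by a distance at
most $C\eta_0$, and apply Lemma \ref{l:smooth} in $Y$. This gives a continuous map
$\partial\tau\to Y$ within $C\eta_0$ of $h'|_{\partial\tau}$. Its diameter is at most
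$C\lambda$, so it extends to a continuous map $u:\tau\to Y$ of diameter at most
$C\lambda$. For $x$ in the interior of $\tau$, choose $h'(x)\in g^{-1}(q(x))$ within
$C\eta_0$ of $u(x)$. Then $h'|_\tau$ is within $C\eta_0$ of $u$, so it has the required
properties. Finally, take $\eta_0$ small enough that $C\eta_0\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fibre}}

The space $P=A\times_QB$ is complete and non-empty. We verify the criterion of Lemma
\ref{l:crit}. The hypotheses persist when $m$ is decreased, so it is enough to consider a
continuous map $(\alpha,\beta):\Sph^m\to P$ of diameter at most $\rho$. Given
$\e\in(0,1)$, we construct a $C\e\rho$-continuous extension of diameter at most
$C_\e\rho$, where $C$ is independent of $\e$.

\smallskip
\noindent\emph{Case 1: $\alpha$ is constant, with value $a$.} After a left translation
of $Q$ we may assume that $f(a)=1$. Extend $\beta$ to a continuous map
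$\bar\beta:\Disc^{m+1}\to B$ of diameter at most $C\rho$. With $t_0,\dots,t_\ell$ as in
(G3), put
$$q_i=\delta_{t_i}\circ g\circ\bar\beta:\Disc^{m+1}\to Q.$$
Consecutive maps $q_i$ are within $C\e\rho$ of each other, they all send $\Sph^m$ to $1$,
and $q_\ell$ is constant. Triangulate the disc so that every $q_i$ has diameter at most
$\e\rho$ on each simplex, and let $K$ be the $m$-skeleton.

We construct $\e\rho$-continuous lifts $b_i:K\to B$ of the maps $q_i|_K$, all equal to
$\beta$ on $\Sph^m$, such that $b_0=\bar\beta|_K$ and $b_{i+1}$ is within $C\e\rho$ of
$b_i$. Given $b_i$, move each of its values by at most $C\e\rho$ to obtain a lift of
$q_{i+1}|_K$, making no change on $\Sph^m$. This lift is $C\e\rho$-continuous, and Lemma
\ref{l:lift} replaces it by the required $b_{i+1}$. Since $\e\rho$-continuity is
restored at each step, the constants do not depend on $i$.

On $K$ we define the extension to be $(a,b_\ell)$, which takes values in $P$. Let $\tau$
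be an $(m+1)$-simplex and fix $x\in\tau$. Working backwards from $a_\ell=a$, choose points
$a_i\in A$ with $f(a_i)=q_i(x)$ and $d(a_i,a_{i+1})\le C\e\rho$. Identify $\tau$ with the
union of an inner copy of $\tau$ and a collar $\partial\tau\times[0,\ell]$, in which
$\partial\tau\times\{\ell\}$ is the original boundary. Map these pieces to $A\times B$ by
$$y\mapsto\big(a_0,\bar\beta(y)\big)\qquad\text{and}\qquad
(y,s)\mapsto\big(a_{\lfloor s\rfloor},\,b_{\lfloor s\rfloor}(y)\big).$$
This is $C\e\rho$-continuous and agrees with $(a,b_\ell)$ on $\partial\tau$. Each value
$(a',b')$ satisfies $d(f(a'),g(b'))\le\e\rho$, so at interior points we can move $b'$ by
at most $C\e\rho$ to land in $P$. The resulting map $\Disc^{m+1}\to P$ is
$C\e\rho$-continuous and has diameter at most $C(1+\ell\e)\rho$. As $\ell$ depends only
on $\e$ and $Q$, this settles Case 1.

\smallskip
\noindent\emph{Case 2: the general case.} Extend $\alpha$ to a continuous map
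$\bar\alpha:\Disc^{m+1}\to A$ of diameter at most $C\rho$. Triangulate the disc so that
$\bar\alpha$ has diameter at most $\e\rho$ on each simplex, and let $K$ be the
$m$-skeleton. Choosing values pointwise, extend $\beta$ to a lift of
$f\circ\bar\alpha|_K$ of diameter at most $C\rho$. This lift is trivially
$C\rho$-continuous, so Lemma \ref{l:lift} gives an $\e\rho$-continuous lift $b:K\to B$
that extends $\beta$ and has diameter at most $C\rho$.

Let $\tau$ be an $(m+1)$-simplex and fix $a\in\bar\alpha(\tau)$. Move the values of
$b|_{\partial\tau}$ into the fibre $g^{-1}(f(a))$ and apply Lemma \ref{l:smooth} there.
We find that $(\bar\alpha,b)|_{\partial\tau}$ is within $C\e\rho$ of a continuous map
$(a,\beta_\tau):\partial\tau\to P$ of diameter at most $C\rho$. Extend the latter over
$\tau$ by Case 1, and use this extension on the interior of $\tau$. Together with
$(\bar\alpha,b)$ on $K$, these maps form the required extension. \qed

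\section{Subdirect products}\label{s:sdp}

As in \cite{BHMS} and \cite{Kuc1}, we pass from fibre products to subdirect products by
splitting off one factor at a time.

\begin{prop}\label{p:graded}
Let $k\ge0$. For $i=1,\dots,n$ let $\phi_i:Z_i\to\bN_i$ be a Lipschitz quotient map from
a complete, linearly $(k-1)$-connected space to a graded group, and let
$\phi:Z\to\bN$ be the product of these maps. Let $\bH<\bN$ be a graded subgroup that
projects onto every product of at most $k$ factors. Then the sets $\phi^{-1}(x\bH)$,
$x\in\bN$, are linearly $(k-1)$-connected with a common constant.
\end{prop}

\begin{proof}
If $k=0$ the claim is that these sets are non-empty, and $\phi$ is onto. If $n\le k$ then
$\bH=\bN$, and the claim is clear. For $n>k\ge1$ we argue by induction on $n$.

Write $\phi=\phi_1\times\phi':Z_1\times Z'\to\bN_1\times\bN'$ and $x=(x_1,x')$. Let
$\bH'$ be the projection of $\bH$ to $\bN'$, and let $\mathbf K=\bH\cap\bN'$. Then $\bH'$
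projects onto every product of at most $k$ factors of $\bN'$, and $\mathbf K$ projects
onto every product of at most $k-1$ of them. Since $\bH$ projects onto $\bN_1$, it is the
fibre product of graded epimorphisms $\pi_1:\bN_1\to Q$ and $\pi':\bH'\to Q$, where
$Q=\bH'/\mathbf K$.

Put $A=Z_1$ and $B=(\phi')^{-1}(x'\bH')$, and define
$$f(a)=\pi_1\big(x_1^{-1}\phi_1(a)\big),\qquad g(b)=\pi'\big((x')^{-1}\phi'(b)\big).$$
The restriction $B\to x'\bH'$ of $\phi'$ is a Lipschitz quotient map. So by (G1), $f$ and
$g$ are Lipschitz quotient maps with constants independent of $x$. The space $B$ is
closed in $Z'$, hence complete, and the fibres of $g$ are the preimages under $\phi'$ of
cosets of $\mathbf K$. By induction $B$ is linearly $(k-1)$-connected and these fibres
are linearly $(k-2)$-connected, with uniform constants. Since
$\phi^{-1}(x\bH)=A\times_QB$, Theorem \ref{t:fibre} completes the proof.
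\end{proof}

\subsection{Nilpotent groups}

Let $N$ be a finitely generated torsion-free nilpotent group, and identify its real
Mal'cev completion with its Lie algebra $\mathfrak n$. Choose a complement $V_j$ to
$\gamma_{j+1}\mathfrak n$ in $\gamma_j\mathfrak n$ for each $j$, and let $\delta_t$ act
on $V_j$ by $t^j$. This identifies $\mathfrak n$, as a vector space, with the associated
graded Lie algebra, and hence with a graded group $\bN$. By Pansu's theorem \cite{Pan}
(see also \cite{Bre}), the map
$$(x_\nu)\mapsto\lim{}_\omega\,\delta_{1/r_\nu}(x_\nu)$$
is a bi-Lipschitz homeomorphism $\Cone(N)\to\bN$.

\begin{lemma}\label{l:nilp}
Let $H<N$ have Mal'cev Lie algebra $\mathfrak h\subset\mathfrak n$. The points of $\bN$
represented by sequences in $H$ form a graded subgroup $\bH$, whose part of degree $1$ is
the image of $\mathfrak h$ in $\mathfrak n/\gamma_2\mathfrak n$.
\end{lemma}

\begin{proof}
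As $H$ is cocompact in $\exp\mathfrak h$, the set in question is the limit of the
subspaces $\delta_{1/r_\nu}\mathfrak h$. Choose a basis of $\mathfrak h$ adapted to the
filtration $\mathfrak h\cap\gamma_j\mathfrak n$. If a basis vector $y$ has its lowest
non-zero component in $V_j$, then $r^j\delta_{1/r}(y)$ tends to that component as
$r\to\infty$. These components are linearly independent, so the limit is their span. This
is the graded subalgebra
$\bigoplus_j(\mathfrak h\cap\gamma_j\mathfrak n)/(\mathfrak h\cap\gamma_{j+1}\mathfrak n)$.
\end{proof}

Nilpotent groups enter through the following result.

\begin{prop}[{\cite[Proposition 3.2]{BHMS}}]\label{p:conil}
Let $G_1,\dots,G_n$ be finitely generated, with $n\ge2$. A subgroup of
$G_1\times\dots\times G_n$ that virtually surjects onto pairs is finitely generated, and
contains $\gamma_{n-1}(G_i^0)$ for certain subgroups $G_i^0<G_i$ of finite index.
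\end{prop}

\subsection{Proof of Theorem \ref{t:VS}}

By Proposition \ref{p:conil} (or trivially, if $n\le1$), the image of $S$ in
$G_1\times\dots\times G_n$ contains $\gamma_c(G_i^0)$ for some $c$ and some
finite-index subgroups $G_i^0<p_i(S)$. Lift an element of $\gamma_c(G_i^0)$ to $S$ and
take successive commutators with $c'$ elements of $S$, where $c'$ is the class of $N_0$.
The result lies in $S\cap G_i$. Hence $S$ contains $\gamma_{c+c'}(G_i^0)$.

Replacing the factors by subgroups of finite index, and $S$ by its intersection with
their product, changes the cones only by bi-Lipschitz homeomorphisms. So we may assume
that $N_0$ is torsion-free, that there are epimorphisms $G_i\to N_i$ to torsion-free
nilpotent groups, and that $S$ is the full preimage of a subgroup
$H<N_0\times N_1\times\dots\times N_n$.

Words lift along epimorphisms, so the induced maps $\phi_i:Z_i=\Cone(G_i)\to\bN_i$ are
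Lipschitz quotient maps. Let $\phi:Z\to\bN$ be their product over $i\ge1$. For the same
reason, the distance from a point of the product to $S$ is comparable to the distance
from its image to $H$. Therefore
$$\Cone(S,d)=\{(y,z)\in\bN_0\times Z\mid (y,\phi(z))\in\bH\},$$
where $\bH<\bN_0\times\bN$ is the graded subgroup given by Lemma \ref{l:nilp}.

Let $\bH_1$ be the projection of $\bH$ to $\bN$, and let $|I|\le k$. Since $p_I(H)$ has
finite index, the part of $\bH_1$ of degree $1$ maps onto that of $\prod_{i\in I}\bN_i$.
The latter group is generated in degree $1$, so $\bH_1$ projects onto it. By Proposition
\ref{p:graded}, $A=\phi^{-1}(\bH_1)$ is linearly $(k-1)$-connected.

Finally, $\Cone(S,d)$ is bi-Lipschitz equivalent to $A\times_{\bH_1}\bH$. By (G1) and
(G2), Theorem \ref{t:fibre} applies to this fibre product. \qed

\section{Tori and the growth of cosets}\label{s:tori}

In this section we prove Theorem \ref{t:conv}. The use of tori, built from commuting
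elements of the subgroups $L_i=S\cap G_i$, to obstruct finiteness properties is familiar
from \cite{BR} and \cite{BHMS1}. We measure the span of the tori of size $r$ with von
Neumann dimension, and find that it is comparable to the growth of a coset space. An
acyclic cone allows these tori to be cut into much smaller pieces, so the growth must
stall.

The hypothesis of the theorem persists when $k$ is decreased. So we fix $2\le k\le n$
and consider the projection $p:S\to G=G_1\times\dots\times G_k$, with image $P$. Choose
finite symmetric generating sets $X_i$ for the $G_i$, and write $|g|=\max_i|g_i|$ for
$g\in G$. Let $\beta(r)$ be the number of cosets $Pg$ with $|g|\le r$.

\subsection{A cocycle}

Let $\vN(G)$ be the group von Neumann algebra and $\U(G)$ its algebra of affiliated
operators. We use the following standard facts; see \cite[Chapter 8]{Luck} and
\cite[Section 2]{PT}. Inclusions of groups induce inclusions of these algebras. Every
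principal right ideal of $\U(G)$ is generated by a projection in $\vN(G)$. Modules over
$\U(G)$ have an additive dimension, which extends von Neumann dimension. If $t$ has
infinite order then $t-1$ is invertible in $\U(\langle t\rangle)$. Finally, $b_1^{(2)}(G)$
is the dimension of $H^1(G;\U(G))$. Below, $\dim$ refers to left $\U(P)$-modules.

For each $i\le k$ choose a cocycle $c_i:G_i\to\U(G_i)$, satisfying
$c_i(gh)=c_i(g)+g\,c_i(h)$, that is not a coboundary. Choose $t_i\in L_i$ of infinite
order. After subtracting a coboundary we may assume that $c_i(t_i)=0$.

We argue as in \cite{PT} that $c_i$ does not vanish on the normal subgroup $L_i$. If it
did, then for every $g\in G_i$ we would have
$$t_i\,c_i(g)=c_i(t_ig)=c_i(g\cdot g^{-1}t_ig)=c_i(g),$$
and hence $c_i(g)=0$. So we can fix $l_i\in L_i$ with $v_i=c_i(l_i)\ne0$. The subalgebras
$\U(G_i)$ of $\U(G)$ commute with each other, and we put $v=v_1\cdots v_k$.

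Let $B_*(S)$ be the homogeneous bar resolution, so $B_j(S)=\Q[S^{j+1}]$. The cup product
of the pull-backs of the $c_i$ is represented by the $S$-equivariant cocycle
$\Phi:B_k(S)\to\U(G)$ given by
$$\Phi(s_0,\dots,s_k)=\prod_{i=1}^k\big(c_i(p_i(s_i))-c_i(p_i(s_{i-1}))\big).$$
We compare two $\U(P)$-submodules of $\U(G)$:
$$T(r)=\sum_{|g|\le r}\U(P)\,gv,\qquad
M(r)=\sum_{|g|\le r,\ x_i\in X_i}\U(P)\,g\,c_1(x_1)\cdots c_k(x_k).$$

\begin{lemma}\label{l:dim}
There are constants $\kappa,\theta>0$ such that, for all $r\ge0$:
\begin{enumerate}
\item $\dim M(r)\le\kappa\,\beta(r)$;
\item $\Phi(s_0,\dots,s_k)\in M(r)$ whenever $|p(s_0^{-1}s_i)|\le r$ for all $i$;
\item $\dim T(r)\ge\theta\,\beta(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One element $g$ from each coset suffices to generate $M(r)$, so (1) holds with
$\kappa=\prod_i|X_i|$. For (2) we may assume by equivariance that $s_0=1$. If $h\in G_i$
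has length at most $r$, then $c_i(h)$ is a sum of terms $h'c_i(x)$ with $|h'|\le r$ and
$x\in X_i$. Now expand the product that defines $\Phi$.

For (3), choose $u_i\in\U(G_i)$ such that $v_iu_i$ is a non-zero projection. With
$u=u_1\cdots u_k$, the element $e=vu$ is a projection of trace $\theta>0$. Let
$g_1,\dots,g_m$ be elements of length at most $r$ that represent the $m=\beta(r)$ cosets.
The image of $T(r)$ under right multiplication by $u$ is $T'=\sum_j\U(P)g_je$.

Let $\mathbb E:\vN(G)\to\vN(P)$ be the trace-preserving conditional expectation, and
consider the $m\times m$ matrix $W=\big(\mathbb E(g_ieg_j^{-1})\big)$. The map
$\mathbb E$ is completely positive and $\big(\mathbb E(g_ig_j^{-1})\big)$ is the identity
matrix, so $0\le W\le1$. Hence
$$\dim\U(P)^mW\ge{\rm tr}\,W=\theta m.$$
Suppose that a row $\xi\in\U(P)^m$ satisfies $\sum_i\xi_ig_ie=0$. If $\xi$ is bounded, we
multiply by $g_j^{-1}$ and apply $\mathbb E$ to get $\xi W=0$. The same conclusion holds
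in general, because there are projections $q\in\vN(P)$, increasing to $1$, for which
$q\xi$ is bounded. Thus $T'$ maps onto $\U(P)^mW$, and (3) follows.
\end{proof}

\subsection{Tori}

Let $\Lambda$ be the product of free groups $\langle a_i,b_i\rangle$, $i=1,\dots,k$. Let
$C_*$ be the rational cellular chain complex of the product of their Cayley trees. It is
a finite free resolution over $\Q\Lambda$ of length $k$, and $C_k$ has a basis of cubes
$[x_1,\dots,x_k]$ with $x_i\in\{a_i,b_i\}$. For $g=(g_1,\dots,g_k)\in G$ define
$\iota_g:\Lambda\to L_1\times\dots\times L_k<S$ by
$$\iota_g(a_i)=g_it_ig_i^{-1},\qquad\iota_g(b_i)=g_il_ig_i^{-1}.$$
These elements have word length $O(|g|+1)$ in $S$. Indeed, $g_i=p_i(s)$ for some $s\in S$
of length $O(|g|)$, and $s$ acts on $L_i$ as $g_i$ does. We let $\Lambda$ act on $\U(P)$
on the right, and on $\U(G)$ on the left, through $p\circ\iota_g$. Multiplication then
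pairs $H_k(\Lambda;\U(P))$ with $H^k(\Lambda;\U(G))$.

\begin{lemma}\label{l:torus}
There is a cycle $z_g\in\U(P)\otimes_\Lambda C_k$ whose pairing with $\iota_g^*[\Phi]$ is
$\pm gv$.
\end{lemma}

\begin{proof}
Fix $i$, and write $t=\iota_g(a_i)$ and $l=\iota_g(b_i)$. Let
$\xi=(l-1)(t-1)^{-1}\in\U(L_i)$. Then $1\otimes[b_i]-\xi\otimes[a_i]$ is a $1$-cycle.
The cocycle identity gives $c_i(t)=(1-t)c_i(g_i)$ and $c_i(l)=g_iv_i+(1-l)c_i(g_i)$. So
the pairing of this cycle with the pull-back of $c_i$ is
$$c_i(l)-\xi\,c_i(t)=g_iv_i.$$
The algebras $\U(L_i)$ are commuting subalgebras of $\U(P)$, so we can take $z_g$ to be
the cross product of these $k$ cycles. The class $\iota_g^*[\Phi]$ is the cross product
of the pull-backs of the $[c_i]$, and the result follows.
\end{proof}

\begin{prop}\label{p:stall}
Under the hypotheses of Theorem \ref{t:conv}, for every $\e>0$ we have
$\theta\,\beta(r_\nu)\le\kappa\,\beta(\e r_\nu)$ for $\omega$-almost all $\nu$.
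\end{prop}

\begin{proof}
By Lemma \ref{l:dim} it is enough to show that $T(r_\nu)\subset M(\e r_\nu)$ for almost
all $\nu$. If this fails, we can choose elements $g(\nu)\in G$ with $|g(\nu)|\le r_\nu$
such that $g(\nu)v\notin M(\e r_\nu)$ for almost all $\nu$.

Let $\mathcal S$ be the group of sequences $(s_\nu)$ in $S$ with $d(1,s_\nu)=O(r_\nu)$,
modulo equality almost everywhere. Give it the left-invariant pseudo-metric
$\lim_\omega d(s_\nu,s'_\nu)/r_\nu$. Its metric quotient is $\Cone(S,d)$. The quotient
map is a homotopy equivalence, since a map into $\mathcal S$ is continuous whenever its
composite with the quotient map is. So $\mathcal S$ has trivial reduced rational
homology in degrees less than $k$.

Any left-invariant metric is bounded above by a multiple of the word metric. Hence the
maps $\iota_{g(\nu)}$ define a homomorphism $\Lambda\to\mathcal S$. As $C_*$ is free of
length $k$, there is a $\Lambda$-equivariant, augmentation-preserving chain map from
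$C_*$ to the rational singular chains of $\mathcal S$. Compose it with a high iterate of
barycentric subdivision, and then send each singular simplex to the tuple of its
vertices. For any prescribed $\e'>0$ this yields an equivariant, augmentation-preserving
chain map $\psi:C_*\to B_*(\mathcal S)$ that involves only tuples of diameter less than
$\e'$.

The map $\psi$ is specified by finitely many elements of $\mathcal S$, and the fact that
it is a chain map follows from finitely many equalities in $\mathcal S$. So for almost
all $\nu$ its $\nu$-th component is an augmentation-preserving chain map
$\psi_\nu:C_*\to B_*(S)$ that is equivariant for $\iota_{g(\nu)}$ and involves only
tuples of $d$-diameter less than $\e'r_\nu$. Since $p$ is Lipschitz, Lemma
\ref{l:dim}(2) shows that $\Phi\circ\psi_\nu$ takes values in $M(\e r_\nu)$, provided that
$\e'$ is small enough.

By the comparison theorem for resolutions, $\Phi\circ\psi_\nu$ represents
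$\iota_{g(\nu)}^*[\Phi]$. Pairing it with $z_{g(\nu)}$ expresses $g(\nu)v$ as a
$\U(P)$-linear combination of its values. So $g(\nu)v\in M(\e r_\nu)$ for almost all
$\nu$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:conv}}

Suppose that $P$ has infinite index in $G$. We show that
\begin{equation}\label{e:rev}
\liminf_{r\to\infty}\frac{\beta(\lambda r)}{\beta(r)}\longrightarrow\infty
\quad\text{as }\lambda\to\infty,
\end{equation}
which contradicts Proposition \ref{p:stall}.

First let $k=2$. Then $P$ is the fibre product of epimorphisms $g\mapsto\bar g$ from
$G_1$ and $G_2$ to an infinite group $Q$, and $P(g_1,g_2)\mapsto\bar g_1^{-1}\bar g_2$ is
a bijection $P\backslash G\to Q$. So $\beta_Q(r/C)\le\beta(r)\le\beta_Q(Cr)$ for some
$C$, where $\beta_Q$ is the growth function of $Q$. Placing disjoint balls along a
geodesic gives $\beta_Q(3jr)\ge j\,\beta_Q(r)$ for all positive integers $j$ and $r$, and
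\eqref{e:rev} follows. This applies to every pair of factors, so $S$ virtually surjects
onto pairs.

Now let $k\ge3$. By the case just treated and Proposition \ref{p:conil}, $G$ acts on
$P\backslash G$ through a virtually nilpotent quotient. In that quotient the ball of
radius $4r$ about $1$ is covered by at most $C$ right translates of the ball of radius
$r$, for some $C$ and all integers $r\ge1$. Hence the balls in the Schreier graph
$P\backslash G$ satisfy $|B(y,4r)|\le C|B(y,r)|$ for every vertex $y$.

This graph is infinite, connected and locally finite, so some vertex $y$ is at distance
$2r+1$ from the base point $o$. The balls $B(o,r)$ and $B(y,r)$ are disjoint, and both lie
in $B(o,4r)\cap B(y,4r)$. Therefore $\beta(4r)\ge(1+C^{-1})\beta(r)$, which again gives
\eqref{e:rev}. \qed

\section{Characterizations}\label{s:char}

\subsection{Proof of Theorem \ref{t:main}}

The image $\bar S$ of $S$ in $\G_1\times\dots\times\G_n$ is a subdirect product that meets
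every factor. The kernel of $S\to\bar S$ is finitely generated abelian, so $S$ is of type
$\F_k$ if and only if $\bar S$ is. For $2\le k\le n$, such a subdirect product of
non-abelian limit groups virtually surjects onto $k$-tuples if it is of type $\F_k$
(\cite{Koc}; see also \cite[Theorem 5.6]{Kuc1}). Conversely, a subgroup of a product of
groups of type $\F_k$ that virtually surjects onto $k$-tuples is of type $\F_k$
\cite[Theorem 1.3]{CS}. So (1) and (2) are equivalent for $k\le n$. For $k>n$ they both
say that $\bar S$ has finite index, since limit groups are of type $\F_\infty$.

Limit groups act geometrically on CAT(0) spaces \cite{AB}. Their asymptotic cones are
therefore bi-Lipschitz equivalent to CAT(0) spaces, and are linearly $m$-connected for
all $m$. Thus Theorem \ref{t:VS}, with $N_0=\G_0$, shows that (2) implies (4). Clearly
(4) implies (3).

Non-abelian limit groups are torsion-free and have positive first $\ell^2$-Betti number
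\cite{Pic,BK}. So Theorem \ref{t:conv} shows that (3) implies (2). \qed

\subsection{The word metric}

The next lemma is a quantitative form of the commutator argument behind Proposition
\ref{p:conil}.

\begin{lemma}\label{l:undist}
Let $G_1,\dots,G_n$ be finitely generated, and let $k\ge2$ and $n<2k$. If
$S<G_1\times\dots\times G_n$ virtually surjects onto $k$-tuples, then it is undistorted.
\end{lemma}

\begin{proof}
Fix $i$ and divide the other indices into two sets $J$ and $J'$, each of size at most
$k-1$. The subgroup
$$G_i^0=p_i(S\cap\ker p_J)\cap p_i(S\cap\ker p_{J'})$$
has finite index in $G_i$. Let $x_1,\dots,x_m$ generate it, and choose lifts
$y_j\in S\cap\ker p_J$ and $y'_j\in S\cap\ker p_{J'}$ of each $x_j$.

Let $w$ be a word in the $x_j$ in which every exponent sum is zero. We claim that the
element of the factor $G_i$ that it represents lies in $S$, and has length $O(|w|)$
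there. Let $w_j$ be obtained from $w$ by deleting $x_{j+1},\dots,x_m$, and put
$u_j=w_jw_{j-1}^{-1}$, so that $w=u_m\cdots u_1$. The word $u_j$ becomes freely trivial
if we delete $x_j$, and also if we delete $x_1,\dots,x_{j-1}$. Hence
$u_j(y_1,\dots,y_{j-1},y_j')\in S$ has trivial coordinates in $J'$ and in $J$, while its
$i$-th coordinate is $u_j$. This proves the claim.

Let $\widetilde D$ be the product of the free groups on the chosen generators of the
$G_i^0$, and let $\widetilde S<\widetilde D$ be the preimage of $S$. By the claim,
$\widetilde S$ contains $[\widetilde D,\widetilde D]$. An element of
$S\cap\prod_iG_i^0$ of length $r$ in the product lifts to an element of $\widetilde S$
of length $O(r)$ in $\widetilde D$. Subgroups of finitely generated abelian groups are
undistorted, so we can move this lift into $[\widetilde D,\widetilde D]$ by multiplying
it by $O(r)$ elements of a fixed finite subset of $\widetilde S$. Now apply the claim to
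each coordinate. As $S\cap\prod_iG_i^0$ has finite index in $S$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:word}]
Choose a neat embedding of $S$, that is, a standard embedding in which $S\cap\G_0$ has
finite index in $\G_0$ \cite[proof of Theorem 5.1]{BHMS}. For (1), apply Theorem
\ref{t:conv} to the word metric, and then use Theorem \ref{t:main}.

In (2) we have $n<2k$, and $\bar S$ virtually surjects onto $k$-tuples. So $\bar S$ is
undistorted by Lemma \ref{l:undist}. Since $S$ has finite index in $\G_0\times\bar S$,
its word metric is bi-Lipschitz equivalent to $d_E$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:SB}]
The group $S$ projects onto every product of $n-1$ factors, so it is finitely generated
by Proposition \ref{p:conil}. It contains the commutator subgroup of each factor, and it
has infinite index. By Theorem \ref{t:main} it is of type $\F_{n-1}$ but not of type
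$\F_n$. Since $n<2(n-1)$, Theorem \ref{t:word}(2) shows that its cones are
$(n-2)$-connected. By Theorem \ref{t:word}(1), none of them has trivial rational homology
in degree $n-1$.
\end{proof}

\subsection{The remaining case}\label{ss:open}

Lemma \ref{l:undist} fails for $k=2$ and $n=4$. Let $D$ be the product of free groups
$\langle a_i,b_i\rangle$, $i=1,\dots,4$, and consider the finitely presented group
$S=S(\{1,2,3,4\},2)$ of \cite[Section 4]{BHMS}. It is generated by $[D,D]$ and the four
elements $(a_i)_i$, $(b_i)_i$, $(a_i^i)_i$, $(b_i^i)_i$. The image of $[S,S]$ in
$\gamma_2(D)/\gamma_3(D)\cong\Z^4$ is spanned by the three vectors $(1)_i$, $(i)_i$ and
$(i^2)_i$. So some $[a_i,b_i]$ has infinite order in the abelianization of
$S/\gamma_3(D)$, and the length of $[a_i^r,b_i^r]$ in $S$ grows at least quadratically in
$r$.

Distortion of this kind is harmless, because Theorem \ref{t:VS} allows an arbitrary
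nilpotent factor. Taking $N_0=\G_0\times S/\gamma_c(S)$, we see that Theorem
\ref{t:main} remains true for the metric induced from $E\times S/\gamma_c(S)$, for every
$c$. Hence the conclusion of Theorem \ref{t:word}(2) holds, with any number of factors,
for each residually free group of type $\F_k$ that is undistorted in one of these
products. We do not know whether every finitely presented residually free group has this
property.

\end{document}
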